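\documentclass[12pt,preprint]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{The classification of integrable parabolic--parabolic systems of chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find all one-dimensional Patlak--Keller--Segel systems with linear diffusion that possess a higher symmetry. The sensitivity, the cell growth and the chemical kinetics are arbitrary analytic functions, and the ratio of the diffusion coefficients is any positive number. There are exactly two families, and both reduce to a pair of heat equations. The first contains the system found by Shubina in 2017. The second has a logistic growth term and appears to be new as a model of chemotaxis. For both families we solve the no-flux problem on an interval. We also obtain an exact critical mass for blow-up in the first family and explicit traveling fronts in the second.
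\end{abstract}

\keywords{integrable system, higher symmetry, Patlak--Keller--Segel model, exact solution, critical mass}

\maketitle

\section{Introduction}

The subject of this paper is the class of systems
\begin{equation}\label{sys}
\left\{
\begin{aligned}
u_t&=u_{xx}-\big(S(u,v)\,v_x\big)_x+g(u,v),\\
v_t&=\alpha v_{xx}+f(u,v,v_x),
\end{aligned}\right.
\end{equation}
where $\alpha>0$ and $S,g,f$ are real analytic for $0<u<u_*\le\infty$, $v$ in an interval and $v_x\in\mathbb R$. We assume throughout that the equations are coupled, $S\not\equiv0$ and $f_u\not\equiv0$, and that there is no flux of cells without cells, $S(u,v)\to0$ as $u\to0$. Our goal is to list the integrable members of this class.

A \emph{symmetry} is a flow $(u,v)_\tau=G=(G^u,G^v)$ commuting with (\ref{sys}), where $G$ is an analytic function of $u,v$ and finitely many of their $x$-derivatives. It need only be defined on some connected open set. In defining the \emph{order} $n$ of $G$ we count the density $u$ as a first derivative:
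\[
n=\max\{\ord_uG^u,\ \ord_vG^v,\ \ord_vG^u-1,\ \ord_uG^v+1\}.
\]
System (\ref{sys}) itself has order 2. A symmetry with $n\ge3$ is called \emph{higher}.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] System (\ref{sys}) has a higher symmetry.
\item[(ii)] System (\ref{sys}) has symmetries of arbitrarily high order.
\item[(iii)] $\alpha=1$, $S=u\,\phi'(v)$ for some function $\phi$, and in the variables $u$ and $z=e^{-\phi(v)/2}$ the system is either
\begin{equation}\label{A}
\left\{
\begin{aligned}
u_t&=u_{xx}+2\Big(\frac{uz_x}{z}\Big)_x,\\
z_t&=z_{xx}-z\,(\gamma+\kappa u^2),
\end{aligned}\right.
\end{equation}
or
\begin{equation}\label{B}
\left\{
\begin{aligned}
u_t&=u_{xx}+2\Big(\frac{uz_x}{z}\Big)_x+u\,(\gamma+\kappa uz),\\
z_t&=z_{xx}-z\,(\gamma+\kappa uz),
\end{aligned}\right.
\end{equation}
with real constants $\gamma$ and $\kappa\ne0$.
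\end{enumerate}
\end{theorem}

The implication (ii)$\Rightarrow$(i) is trivial. Section~\ref{lin} linearizes (\ref{A}) and (\ref{B}) and proves (iii)$\Rightarrow$(ii). Sections~\ref{symb}--\ref{equal} prove (i)$\Rightarrow$(iii). Exact solutions are given in Section~\ref{exact}.

\section{Chemotaxis and higher symmetries}

In the model of Patlak \cite{P} and Keller and Segel \cite{KS}, $u$ is the density of cells and $v$ is the concentration of a signal. Class (\ref{sys}) contains the minimal model and its variants with signal-dependent sensitivity, volume filling, nonlinear signal kinetics and logistic growth \cite{HP}.

Shubina showed that two standard models fail the Painlev\'e test, although some of their traveling wave reductions can be integrated \cite{Sh16}. She then combined two Burgers equations into the integrable system \cite{Sh17}
\[
u_t=u_{xx}-\chi(uv_x)_x,\qquad v_t=v_{xx}-\tfrac{\chi}{2}\,(v_x^2+u^2).
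\]
This is (\ref{A}) with $\phi=\chi v$, $\gamma=0$ and $\kappa=-\chi^2/4$. Recent symmetry studies of Keller--Segel systems, such as \cite{AHB}, concern point symmetries.

Several classifications of second order two-component systems are known. Mikhailov, Shabat and Yamilov \cite{MSY} treated systems with higher conservation laws; these are not parabolic. Svinolupov \cite{Sv} studied Burgers-type systems with unit leading matrix. Homogeneous polynomial systems with a constant leading matrix were classified in \cite{F,SW,TW,TT}. System (\ref{sys}) is in general neither polynomial nor homogeneous, and its leading matrix depends on the unknowns. When $g=0$, a potential for $u$ makes this matrix constant, and the cases where $\alpha=1$ or the nonlinearity is a homogeneous polynomial then overlap with the settings of these works. We know of no earlier classification of class (\ref{sys}).

Theorem~\ref{main} settles in particular the usual case $f=f(u,v)$. Since $z_t-z_{xx}=z'f-z''v_x^2$, the function $z(v)$ must then be affine. So the complete list is $\alpha=1$, $S=-2u/(v-v_0)$ and
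\[
g=0,\quad f=-(v-v_0)(\gamma+\kappa u^2),
\qquad\text{or}\qquad
\frac gu=-\frac{f}{v-v_0}=\gamma+\kappa u(v-v_0).
\]
Thus no model with $f(u,v)$ affine in $u$ and $g=g(u)$ has a higher symmetry, whatever $S$ and $\alpha$ may be. On the other hand, an integrable model with attraction does not need the term $v_x^2$ that appears in \cite{Sh17}. An example is
\begin{equation}\label{attr}
u_t=u_{xx}-2\Big(\frac{uv_x}{1-v}\Big)_x,\qquad v_t=v_{xx}+(1-v)u^2,\qquad 0<v<1 .
\end{equation}

Our proof uses three known ideas: the symbolic method \cite{SW,MNW}, the resonance argument of Zakharov and Schulman \cite{ZS}, and formal symmetries \cite{MSY}. We apply the first two to principal symbols of Fr\'echet derivatives at a point of the jet space. This lets us treat arbitrary nonlinearities and a single symmetry of unknown order, with no nondegeneracy assumption on its leading term.

\section{Systems (\ref{A}), (\ref{B}) and the heat equation}\label{lin}

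System (\ref{A}) is linearized by the Cole--Hopf substitution, as in \cite{Sh17}. Let $\nu^2=-\kappa$, $W_x=u$ and
\begin{equation}\label{CH}
\psi_\pm=e^{\gamma t}z\,e^{\pm\nu W},\qquad\text{so that}\qquad
z=e^{-\gamma t}\sqrt{\psi_+\psi_-},\quad u=\frac1{2\nu}\,\partial_x\ln\frac{\psi_+}{\psi_-}.
\end{equation}
For $\kappa>0$ the functions $\psi_\pm$ are complex conjugate. We have
\[
\frac{(\partial_t-\partial_x^2)\psi_\pm}{\psi_\pm}
=\frac{z_t-z_{xx}}{z}+\gamma+\kappa u^2\pm\nu\Big(W_t-u_x-\frac{2uz_x}{z}\Big).
\]
Hence the potential form of (\ref{A}) is equivalent to the heat equations for $\psi_\pm$.

For (\ref{B}), take two solutions $\psi_1,\psi_2$ of the heat equation whose Wronskian $\theta=\Wr(\psi_1,\psi_2)=\psi_1\psi_{2x}-\psi_{1x}\psi_2$ is positive. Both satisfy
\begin{equation}\label{ode}
\psi_{xx}=r\psi_x-b\psi,\qquad r=\theta_x/\theta,\quad b=\Wr(\psi_{1x},\psi_{2x})/\theta .
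\end{equation}
Direct differentiation gives $\theta_t=\theta_{xx}-2b\theta$. Applying $\partial_t-\partial_x^2$ to (\ref{ode}) and collecting the coefficients of $\psi_x$ and $\psi$, we get
\begin{equation}\label{rb}
r_t=r_{xx}+2rr_x-2b_x,\qquad b_t=b_{xx}+2br_x .
\end{equation}
Now put
\begin{equation}\label{Wr}
z=e^{-\gamma t}\theta,\qquad u=\frac{2b}{\kappa z}.
\end{equation}
The equation for $\theta$ is the second equation of (\ref{B}). The equation for $b$ reads $(uz)_t=(uz)_{xx}+2uz(z_x/z)_x$, and eliminating $z_t$ gives the first. The Wronskian substitution and the coupled Burgers system (\ref{rb}) are known from Sato theory \cite{OSTT}. We have not found the chemotaxis form (\ref{B}) in the literature.

In both cases the flows $\psi_\tau=\partial_x^n\psi$ can be written in terms of $u$ and $z$. For (\ref{A}), the ratios $\partial_x^n\psi_\pm/\psi_\pm$ are differential polynomials in $z_x/z\pm\nu u$. For (\ref{B}), equation (\ref{ode}) shows that each $\partial_x^i\psi_1\partial_x^j\psi_2-\partial_x^j\psi_1\partial_x^i\psi_2$ is $\theta$ times a differential polynomial in $r=z_x/z$ and $b=\kappa uz/2$.

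The resulting real flows do not contain $x$ or $t$. They commute with the system, because they do so in the variables $\psi$ and every jet of $(u,z)$ comes from a jet of $\psi$. At $u=0$ they reduce to $z_\tau=\partial_x^nz$, so their order is at least $n$. This proves (iii)$\Rightarrow$(ii).

\section{System (\ref{sys}) and the symbols of its symmetries}\label{symb}

Let $G$ be a symmetry of order $n\ge3$. By analyticity it suffices to prove (iii) on a small open set. So we may assume that any function which is not identically zero has no zeros.

Write (\ref{sys}) as $(u,v)_t=K$, and put $q=v_x$ and $N=(-Sq,f)$. Let $D$ be the total $x$-derivative, and let $D_t,D_\tau$ be the derivatives along $K,G$. The indices $1,2$ refer to $u,v$.

The Fr\'echet derivatives $K^{(m)}$ and $G^{(m)}$ are symmetric $m$-linear differential operators. For two such operators let
\[
(\mathcal A\circ\mathcal B)(h_1,\dots,h_m)=\sum_I\mathcal A\big(\mathcal B(h_I),h_{I^c}\big),
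\]
where $I$ runs over the subsets of $\{1,\dots,m\}$ of the appropriate size. Differentiating the identity $G^{(1)}K=K^{(1)}G$ $m$ times gives
\begin{equation}\label{var}
D_tG^{(m)}-D_\tau K^{(m)}=\sum_{i=1}^{m}\big(K^{(i)}\circ G^{(m+1-i)}-G^{(m+1-i)}\circ K^{(i)}\big),
\end{equation}
where $D_t$ and $D_\tau$ act on coefficients.

Consider a term $c\prod_kD^{r_k}h_k^{j_k}$ in the $i$th row of an operator. We say that it lies in the component $(i;j_1\dots j_m)$. Its \emph{symbol} is
\[
c\,\sigma^{-\delta_{i1}}\prod_k\xi_k^{\,r_k+\delta_{j_k1}},\qquad \sigma=\xi_1+\dots+\xi_m,
\]
and its \emph{weight} is the degree of the symbol. We write $\xi,\eta,\zeta$ for $\xi_1,\xi_2,\xi_3$, and regard symbols as multilinear maps of vectors $X,Y,Z\in\mathbb C^2$.

Weights add under composition, except that a derivative falling on a coefficient lowers the weight. Hence the top symbol of $\mathcal A\circ\mathcal B$ is the composition of the top symbols, with $\sum_{k\in I}\xi_k$ assigned to the argument $\mathcal B(h_I)$.

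The top symbols of $K^{(1)}$ and $G^{(1)}$ are $d\xi^2$ and $a\xi^n$, where $d=\diag(d_1,d_2)=\diag(1,\alpha)$ and $a\ne0$ is a matrix function. For $m\ge2$ the operator $K^{(m)}$ has weight at most $m$, and its symbol of weight $m$ is $\xi_1\cdots\xi_m\,\partial^mN/\partial(u,q)^m$. Denote this symbol by $K_2$ for $m=2$ and by $K_3^*$ for $m=3$. For any symbol $\mathcal A$ put
\[
\delta\mathcal A=\sigma^2d\,\mathcal A-\sum_k\xi_k^2\mathcal A(\dots,d\,\cdot\,,\dots),\qquad
\Delta\mathcal A=\sigma^na\,\mathcal A-\sum_k\xi_k^n\mathcal A(\dots,a\,\cdot\,,\dots),
\]
where in the $k$th summand the matrix acts on the $k$th argument. The operator $\delta$ multiplies each component by $d_i\sigma^2-\sum_kd_{j_k}\xi_k^2$, so it is injective for $m\ge2$. For $m=3$ we call the zero set of this multiplier the \emph{resonant conic} of the component.

\begin{lemma}\label{L1}
(a) $[d,a]=0$. The operators $G^{(2)}$ and $G^{(3)}$ have weights at most $n$ and $n+1$, and their symbols $G_2$, $G_3^*$ of these weights satisfy
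\begin{equation}\label{top}
\delta G_2=\Delta K_2,\qquad \delta G_3^*=\Delta K_3^*.
\end{equation}
(b) Let $K_3$, $G_3$ be the symbols of $K^{(3)}$, $G^{(3)}$ of weights $2$, $n$, and let $H=\delta^{-1}K_2$. If $K_3^*=0$, then
\begin{equation}\label{amp}
\delta(G_3-G_2\circ H)=\Delta T,\qquad T=K_3-K_2\circ H .
\end{equation}
(c) If $a$ is diagonal and $K_3^*$ vanishes outside the component $(2;111)$, then (\ref{amp}) holds in the component $(1;122)$.
\end{lemma}

\pf (a) The terms of weight $n+2$ in (\ref{var}) with $m=1$ give $[d,a]=0$. If $G^{(2)}$ had weight above $n$, then by (\ref{var}) its top symbol would lie in the kernel of $\delta$, which is zero. The same argument then bounds the weight of $G^{(3)}$. The terms of weight $n+m$ for $m=2,3$ give (\ref{top}).

(b) Here $G_3^*=0$ by (\ref{top}), and the terms of weight $n+2$ in (\ref{var}) with $m=3$ give
\begin{equation}\label{cub}
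\delta G_3+K_2\circ G_2-G_2\circ K_2=\Delta K_3 .
\end{equation}
The operators $\delta$ and $\Delta$ commute and are derivations of the product $\circ$. Therefore $G_2=\Delta H$ and
\[
K_2\circ G_2=\Delta(K_2\circ H)-(\Delta K_2)\circ H,\qquad
G_2\circ K_2=\delta(G_2\circ H)-(\delta G_2)\circ H .
\]
The last terms are equal by (\ref{top}), so (\ref{cub}) becomes (\ref{amp}).

(c) Now $\delta$ and $\Delta$ both act componentwise, so $G_3^*$ also vanishes outside $(2;111)$. The component $(1;122)$ of (\ref{var}) involves the third derivatives only through their components $(i;122)$ and $(1;j_1j_2j_3)$. Hence (\ref{cub}) holds in this component, and we conclude as in (b). \epf

\begin{lemma}\label{L2}
Let $a=\diag(a_1,a_2)$ with $a_i\ne0$. Then the multiplier of $\Delta$ in the component $(i;jki)$ is not identically zero on its resonant conic, and $K_3^*$ vanishes in this component.
\end{lemma}

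\pf The curve
\[
\xi=1,\qquad\eta=\varepsilon-1,\qquad \zeta=\frac{d_j\xi^2+d_k\eta^2}{2d_i\varepsilon}-\frac\varepsilon2
\]
lies on the conic. As $\varepsilon\to0$ we have $\sigma^n-\zeta^n\sim n\varepsilon\zeta^{n-1}$, which is unbounded because $n\ge3$. So for small $\varepsilon$ both the multiplier $a_i(\sigma^n-\zeta^n)-a_j\xi^n-a_k\eta^n$ and $\xi\eta\zeta\sigma$ are nonzero. Since $\sigma G_3^*$ is a polynomial, the second claim follows from (\ref{top}). \epf

We shall show in every case that $S_{uu}=0$, so that $S=u\phi'(v)$. Taking $\phi$ as the new unknown preserves the order of $G$ and gives
\begin{equation}\label{norm}
u_t=u_{xx}-(u\phi_x)_x+g(u,\phi),\qquad \phi_t=\alpha\phi_{xx}+F(u,\phi,q),
\end{equation}
where now $q=\phi_x$. This system is again of the form (\ref{sys}), so everything proved for (\ref{sys}) applies to it.

\section{Unequal diffusion coefficients}

Suppose that $\beta=\alpha-1\ne0$. Then $a=\diag(a_1,a_2)$ by Lemma~\ref{L1}(a). The component $(1;12)$ of (\ref{top}) is
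\[
\eta(2\xi-\beta\eta)\,G_2^{1;12}=-S_u\,\xi\eta\,\big(a_1\sigma^n-a_1\xi^n-a_2\eta^n\big).
\]
Our assumptions imply $S_u\not\equiv0$. At $\xi=\beta$, $\eta=2$ we have $\sigma=\alpha+1\neq0$, and so
\[
2^na_2=\big((\alpha+1)^n-(\alpha-1)^n\big)a_1 .
\]
The bracket is positive, so both $a_1$ and $a_2$ are nonzero.

By Lemma~\ref{L2} and symmetry, $K_3^*$ vanishes in every component whose first index occurs among the other three. It also vanishes in $(1;222)$, since $Sq$ is linear in $q$. The component $(1;112)$ gives $S_{uu}=0$. We may therefore pass to (\ref{norm}) and use Lemma~\ref{L1}(c).

For (\ref{norm}) the first row of $K_2$ is $-\xi\eta(X_1Y_2+X_2Y_1)$, and
\[
H^{1;12}=-\frac{\xi}{2\xi-\beta\eta},\qquad H^{2;22}=\frac{F_{qq}}{2\alpha},\qquad K_3^{1;122}=0 .
\]
Hence
\begin{equation}\label{T1}
T^{1;122}=-\frac{\xi\zeta(\xi+\eta)}{2\xi-\beta\eta}-\frac{\xi\eta(\xi+\zeta)}{2\xi-\beta\zeta}+\frac{F_{qq}}{2\alpha}\,\xi(\eta+\zeta).
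\end{equation}
The resonant conic is $2\xi(\eta+\zeta)=\beta(\eta^2+\zeta^2)-2\eta\zeta$. It is irreducible, because the right side equals $2\alpha\eta^2$ at $\zeta=-\eta$. By (\ref{amp}) and Lemma~\ref{L2}, the rational function (\ref{T1}) vanishes on it.

However, the conic contains the point $(\xi,\eta,\zeta)=(\beta^2,2\beta,2\alpha+2)$. There the first fraction has denominator $0$ and numerator $2\beta^3(\alpha+1)^2\ne0$, while the second has denominator $-4\beta\ne0$. So (\ref{T1}) has a pole on the conic. This contradiction proves that $\alpha=1$.

\section{Equal diffusion coefficients}\label{equal}

Let $\alpha=1$, and put
\[
L=\diag(D^{-1},1)\,K^{(1)}\diag(D,1),\qquad \Lambda=\diag(D^{-1},1)\,G^{(1)}\diag(D,1).
\]
These are formal pseudodifferential operators, with $\Lambda=aD^n+\dots$ and
\[
L=D^2+2\Gamma D+L_0,\quad
2\Gamma=\begin{pmatrix}-S_uq&-S\\ f_u&f_q\end{pmatrix},\quad
L_0=\begin{pmatrix}D^{-1}g_uD&\ D^{-1}g_v-S_vq\\0&f_v\end{pmatrix}.
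\]
Equation (\ref{var}) with $m=1$ becomes
\begin{equation}\label{formal}
[D_t-L,\Lambda]=D_\tau L=2(D_\tau\Gamma)D+\dots
\end{equation}
Let $\nabla=D+\Gamma$. It acts on matrix functions by $\nabla V=DV+[\Gamma,V]$. The coefficient of $D^{n+1}$ in (\ref{formal}) gives $\nabla a=0$.

We shall often use the following fact, which is seen by looking at the highest derivatives that occur in $V$:
\begin{equation}\label{fact}
\text{if $\nabla V$ depends only on $u,v,q$, then $V=V(v)$.}
\end{equation}

\subsection{The terms of highest degree}

\begin{lemma}\label{L3}
If $\nabla c=0$ and $c$ is not a constant scalar matrix, then $c_{12}\ne0$, $S_{uu}=0$, and $f_u$, $f_q$ are homogeneous linear functions of $(u,q)$.
\end{lemma}

\pf By (\ref{fact}), $c=c(v)$. The first row of $\nabla c=0$ is
\[
2qc_{11}'=c_{12}f_u+c_{21}S,\qquad 2qc_{12}'=(c_{22}-c_{11})S+c_{12}(f_q+S_uq).
\]
If $c_{12}=0$, these give $c_{11}=c_{22}$ and $c_{11}'=c_{21}=0$, which is excluded. Differentiating the first equation in $q$ and the second in $u$ yields $2c_{11}'+(c_{22}-c_{11})S_u+c_{12}S_{uu}q=0$. So $S_{uu}=0$ and $S=u\phi'(v)$. The two equations now give $f_u$ and $f_q$ in the stated form. \epf

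It follows that $K_3^*=0$. If $a$ is not scalar, this is Lemma~\ref{L3}. If $a$ is scalar, the multipliers of $\delta$ and $\Delta$ do not depend on the component, and the proof of Lemma~\ref{L2} applies to all components. We may therefore pass to (\ref{norm}), with
\[
F=\tfrac12Au^2+Buq+\tfrac12Cq^2+l_1u+l_2q+l_0
\]
and coefficients depending on $\phi$. Then $\Gamma=uP+qQ+R$, where
\[
P=\frac12\begin{pmatrix}0&-1\\A&B\end{pmatrix},\qquad
Q=\frac12\begin{pmatrix}-1&0\\B&C\end{pmatrix},\qquad
R=\frac12\begin{pmatrix}0&0\\l_1&l_2\end{pmatrix}.
\]
We claim that the matrix
\begin{equation}\label{Pi}
\Pi=P'+[Q,P]=\frac14\begin{pmatrix}B&1+C\\2A'+A(1+C)-B^2&\ 2B'-B\end{pmatrix}
\end{equation}
is zero.

Put $\Gamma_X=X_1P+X_2Q$, so that $\Gamma_XY=\Gamma_YX$, and let $e_1,e_2$ be the standard basis. Then $K_2=2\xi\eta\,\Gamma_XY$, $H=\Gamma_XY$ and
\[
K_3=2\sum_{\rm cyc}\xi\eta\,Z_2\Gamma_X'Y+T_g,\qquad T_g=g_{uuu}\frac{\xi\eta\zeta}{\sigma}X_1Y_1Z_1\,e_1 .
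\]
All components have the same resonant conic $\xi\eta+\eta\zeta+\zeta\xi=0$, which is irreducible. On it $(\xi+\eta)\zeta=-\xi\eta$, so
\[
T=2\sum_{\rm cyc}\xi\eta\,U(X,Y,Z)+T_g,\qquad U(X,Y,Z)=(Z_2\Gamma_X'+\Gamma_Z\Gamma_X)Y .
\]
The map $U$ is symmetric in $X,Y$, and $U(X,Y,Z)-U(Z,Y,X)=(X\wedge Z)\,\Pi Y$, where $X\wedge Z=X_1Z_2-X_2Z_1$. Eliminating $\eta\zeta$, we find on the conic
\[
T=2\xi\eta\,(X\wedge Z)\,\Pi Y+2\xi\zeta\,(X\wedge Y)\,\Pi Z+T_g .
\]
By (\ref{amp}), $\Delta T=0$ there.

If $a$ is scalar, Lemma~\ref{L2} gives $T=0$ on the conic. The arguments $(e_2,e_1,e_1)$ and $(e_1,e_2,e_2)$ then give $\Pi=0$.

If $a$ is not scalar, then $a_{12}\ne0$. The only nonpolynomial term in $\Delta T(e_2,e_1,e_1)$ is $-a_{12}g_{uuu}\xi^{n+1}\eta\zeta\,e_1/\sigma$. The conic contains the point $(1,e^{2\pi i/3},e^{-2\pi i/3})$, at which $\sigma=0$. Hence $g_{uuu}=0$, and
\[
0=\Delta T(X,X,X)=2\xi\eta\zeta\,(\xi^{n-1}+\eta^{n-1}+\zeta^{n-1})\,(aX\wedge X)\,\Pi X .
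\]
The power sum is nonzero at the point $(1,0,0)$ of the conic, and $aX\wedge X\not\equiv0$. So again $\Pi=0$.

By (\ref{Pi}) we conclude that $B=0$, $C=-1$ and $A$ is constant. Thus $P$ is constant and $\Gamma=uP-q/2+R$.

\subsection{Equations for the remaining terms}

It remains to find $g,l_0,l_1,l_2$. Put $w=u_x-uq$, so that $u_t=Dw+g$, and let $\nabla_t=D_t+wP-\phi_t/2$. Like $\nabla$, it acts on matrices by commutation. We have
\[
\Omega=[\nabla_t,\nabla]=gP+\phi_tR'+w[P,R],\qquad D_t-L=\nabla_t-\nabla^2-E,
\]
where $E=wP-\phi_t/2-D\Gamma-\Gamma^2+L_0$ has order at most zero. Expand
\[
E=E_0+E_1\nabla^{-1}+\dots,\qquad \Lambda=s_0\nabla^n+s_1\nabla^{n-1}+\dots,\qquad s_0=a .
\]
Since $n\ge3$, the right side of (\ref{formal}) does not affect the coefficients of $\nabla^n$ and $\nabla^{n-1}$. They give
\begin{align}
2\nabla s_1&=\nabla_ts_0-[E_0,s_0],\label{e1}\\
2\nabla s_2&=\nabla_ts_1-\nabla^2s_1-[E_0,s_1]-[E_1,s_0]+ns_0(\Omega+\nabla E_0).\label{e2}
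\end{align}

\subsection{The case $R\not\equiv0$}

By Lemma~\ref{L3}, the kernel of $\nabla$ consists of constant scalars. So $s_0\neq0$ is a constant scalar, and by (\ref{e1}) so is $s_1$. Then (\ref{e2}) shows that $\Omega=\nabla V$ for some matrix $V$. By (\ref{fact}), $V=qR'+u[P,R]+V_0(\phi)$, and the equation $\Omega=\nabla V$ becomes
\[
gP+FR'-uq[P,R]=q^2R''+uq[P,R']+qV_0'+\big[uP+R,\ qR'+u[P,R]+V_0\big].
\]
The coefficient of $uq$ gives $[P,R+2R']=0$. A matrix with zero first row that commutes with $P$ is zero, so $R'=-R/2$. The other terms linear in $q$ give $V_0'=-l_2R/2$. The terms free of $q$ are
\begin{equation}\label{q0}
gP-\tfrac12\big(\tfrac12Au^2+l_1u+l_0\big)R=\big[uP+R,\ u[P,R]+V_0\big].
\end{equation}
Since $F_u=Au+l_1\not\equiv0$, the trace of (\ref{q0}) gives $l_2=0$. Thus $V_0$ is constant, $l_1=2\kappa e^{-\phi/2}$ with $\kappa\ne0$, and $[P,R]=\frac14l_1\diag(-1,1)$.

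With $\gamma=(V_0)_{22}-(V_0)_{11}$, the off-diagonal entries of (\ref{q0}) are
\[
g=u\big(\gamma+\tfrac12l_1u\big),\qquad
Ag-\tfrac12l_1\big(\tfrac12Au^2+l_1u+l_0\big)=-(Au+l_1)\big(\gamma+\tfrac12l_1u\big).
\]
The coefficient of $u^2$ in the second equation gives $A=0$, and then $l_0=2\gamma$. Finally, $z=e^{-\phi/2}$ satisfies
\begin{equation}\label{z}
z_t-z_{xx}=-\tfrac12z\big(F+\tfrac12q^2\big),
\end{equation}
so the system is (\ref{B}).

\subsection{The case $R\equiv0$}

Now $A\ne0$, because $F_u\not\equiv0$. We have $P^2=-A/4$, and $J=\diag(1,-1)$ anticommutes with $P$. The space of matrices is the direct sum of $\mathfrak z=\operatorname{span}(1,P)$ and $\mathfrak m=\operatorname{span}(J,PJ)$, and $\nabla$, $\nabla_t$ preserve both summands. By (\ref{fact}), the kernel of $\nabla$ consists of the constant elements of $\mathfrak z$. Substituting $\phi_t$ and $\Gamma$ into the definition of $E$ gives
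\[
E=L_0-\tfrac12l_0,\qquad E_0=\diag(g_u,l_0')-\tfrac12l_0 .
\]

We first show that $g=0$. We have $\nabla_ts_0=0$, so the right side of (\ref{e1}) depends only on $u$ and $\phi$. By (\ref{fact}), $s_1$ is constant and $2u[P,s_1]=-[E_0,s_0]$. In particular
\[
\tr\big(P[E_0,s_1]\big)=\tr\big(E_0[s_1,P]\big)=\tr\big(E_0[E_0,s_0]\big)/2u=0 .
\]
Multiply (\ref{e2}) by a constant $c\in\mathfrak z$ and take the trace. The terms $\nabla_ts_1=w[P,s_1]$, $[E_0,s_1]$ and $[E_1,s_0]$ drop out, and $\tr(c\nabla V)=D\tr(cV)$ for every $V$. So $g\tr(cs_0P)$ is a total derivative. Being a function of $u$ and $\phi$ only, it is zero. The trace form is nondegenerate on $\mathfrak z$ and $s_0P\ne0$, hence $g=0$.

Thus $\Omega=0$, and $E=E_0$ is the sum of a scalar function of $\phi$ and $-\rho J/2$, where $\rho=l_0'$. Suppose that $\rho\not\equiv0$.

If $\nabla V$ depends only on $\phi$, it vanishes, since by (\ref{fact}) it equals $qV'+u[P,V]$. Applied to (\ref{e1}), this gives $\nabla s_1=0$ and $[J,s_0]=0$. So $s_0$ is scalar, and we normalize $s_0=2/n$. Applied to (\ref{e2}), it gives $s_2=E_0+c$ with a constant $c\in\mathfrak z$. The coefficient of $\nabla^{n-2}$ in (\ref{formal}) is now
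\[
\nabla_ts_2-[E_0,s_2]=\nabla\Big(2s_3+\nabla s_2-(n-1)s_1E_0-\tbinom n2s_0\nabla E_0\Big)+2\delta_{n3}D_\tau\Gamma .
\]
The matrix $D_\tau\Gamma$ takes values in $\mathfrak z$. Projecting on $\mathfrak m$, we see that $\nabla_t(\rho J)-\rho[J,c]$ lies in the image of $\nabla$. Hence so does
\[
(\nabla_t-\nabla^2)(\rho J)-\rho[J,c]=\big(\rho'F-\rho''q^2+A\rho u^2\big)J-2(\rho+2\rho')\,uq\,PJ-\rho[J,c].
\]
By (\ref{fact}) this expression must be linear in $(u,q)$. The coefficients of $u^2$ and $uq$ give $\rho'+2\rho=0$ and $\rho+2\rho'=0$. So $\rho=0$, a contradiction.

Therefore $l_0$ is constant. With $l_0=2\gamma$ and $A=4\kappa$, equation (\ref{z}) gives (\ref{A}). Theorem~\ref{main} is proved. \epf

\section{Exact solutions}\label{exact}

\subsection{The no-flux problem}

Consider (\ref{A}) or (\ref{B}) on $[0,\ell]$ with $u_x=z_x=0$ at both ends. Let the data $u_0,z_0$ be positive, with smooth even $2\ell$-periodic extensions. Put $W_0(x)=\int_0^xu_0$ and $M=W_0(\ell)$.

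For (\ref{A}) take $\psi_\pm(x,0)=z_0e^{\pm\nu W_0}$. For (\ref{B}) take as $\psi_{1,2}(x,0)$ two solutions of
\[
\psi''=(z_0'/z_0)\,\psi'-\tfrac12\kappa u_0z_0\,\psi
\]
with Wronskian $z_0$. These functions grow at most exponentially, so the Poisson integral extends them to solutions of the heat equation for all $t>0$.

The maps $x\mapsto-x$ and $x\mapsto x+2\ell$ act on the initial pair by constant matrices, and by the same matrices for $t>0$. Hence (\ref{CH}) or (\ref{Wr}) gives an even periodic solution up to the first time $t_*\le\infty$ at which $z$ has a zero. It is the only smooth solution with $z>0$, because $z_x/z\pm\nu u$, or $(r,b)$, solve semilinear parabolic systems. By the maximum principle $u>0$.

\begin{theorem}\label{mass}
(a) For $\kappa<0$ the solutions of (\ref{A}) and (\ref{B}) are global.

(b) For (\ref{A}) with $\kappa>0$ the solution is global if $M\le\pi/(2\sqrt\kappa)$. If $M>\pi/(2\sqrt\kappa)$ and
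\begin{equation}\label{gen}
\int_0^\ell z_0\cos\Big(\sqrt\kappa\,W_0-\frac{(\sqrt\kappa M-\pi)x}{\ell}\Big)dx\ne0,
\end{equation}
then $u$ becomes unbounded in finite time.
\end{theorem}

For each $u_0$, condition (\ref{gen}) excludes only a hyperplane of functions $z_0$. So the attractive model (\ref{attr}) has the critical mass $\pi/2$, whereas the minimal model never blows up in one dimension \cite{OY}. Part (b) adapts to the interval an argument of Pol\'a\v cik and \v Sver\'ak \cite{PS}, who found the corresponding threshold for the complex Burgers equation on the line.

\medskip
\pf (a) For (\ref{A}) the functions $\psi_\pm$ are real and positive. For (\ref{B}) we have $\theta_t-\theta_{xx}=-\kappa uz\theta\ge0$ for $t<t_*$, so $\theta\ge\min z_0$. In both cases $t_*=\infty$.

(b) Rescale $u$ so that $\kappa=1$, and let $\psi=e^{\gamma t}ze^{iW}$ with $W=\int_0^xu$. For $t<t_*$ the function $W$ is odd and increasing, and $W(x+2\ell)=W(x)+2M$.

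Let $M\le\pi/2$ and suppose that $t_*<\infty$. For $t\le t_*$ we have $\operatorname{Re}\psi\ge0$ on $[-\ell,\ell]$ and $\operatorname{Re}(e^{-iM}\psi)\ge0$ on $[0,2\ell]$. By the strong maximum principle both inequalities are strict inside these intervals at $t=t_*$. So $\psi(\cdot,t_*)$ has no zero on $[0,\ell]$, a contradiction.

Now let $M>\pi/2$. We have
\[
\psi=\sum_{j\in\mathbb Z}c_je^{ik_jx-k_j^2t},\qquad k_j=\frac{M+\pi j}{\ell},\qquad c_j=\frac1\ell\int_0^\ell z_0\cos(W_0-k_jx)\,dx .
\]
Condition (\ref{gen}) says that $c_{-1}\ne0$. Hence $k=\min\{|k_j|:c_j\ne0\}\le|k_{-1}|<k_0$.

As $t\to\infty$, the real or the imaginary part of $e^{k^2t}\psi$ tends to a nonzero sinusoid of frequency $k$, or to a nonzero constant if $k=0$. The convergence is uniform on $\mathbb R$, together with the $x$-derivative. So for large $t$ this part has on average $k/\pi$ zeros per unit length. If $t_*=\infty$, its zeros are those of $\cos W$ or $\sin W$, and these have density $k_0/\pi$. Therefore $t_*<\infty$.

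If $u$ were bounded for $t<t_*$, the second equation of (\ref{A}) would keep $z$ away from zero. Hence $u$ is unbounded. \epf

\subsection{Traveling fronts}

In (\ref{B}) take $\kappa=-1$ and $\gamma=2\lambda^2$ with $\lambda>0$. The growth term $u(\gamma-uz)$ is then logistic, with carrying capacity $\gamma/z$. Choose
\[
\psi_1=e^{\lambda x+\lambda^2t},\qquad
\psi_2=-\frac1{2\lambda}\,e^{-\lambda x+\lambda^2t}-\frac1c\,e^{(\lambda-c)x+(\lambda-c)^2t}.
\]
With $y=x-ct$, formula (\ref{Wr}) gives
\[
z=1+e^{(2\lambda-c)y},\qquad
u=2\lambda\,\frac{\lambda+(c-\lambda)\,e^{(2\lambda-c)y}}{\big(1+e^{(2\lambda-c)y}\big)^2}.
\]
For every $c\ge\lambda$ with $c\ne2\lambda$, the density is positive and bounded and joins the states $u=\gamma$ and $u=0$. The populated region advances if $c<2\lambda$ and retreats if $c>2\lambda$. For the sensitivity $\phi=\chi\ln v$ with $\chi>0$, used in \cite{Sh17} to obtain pulses, the concentration $v=z^{-2/\chi}$ lies between $0$ and $1$.

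\section{Conclusion}

A system of the form (\ref{sys}) with one higher symmetry has infinitely many, and is linearizable. Up to a change of the variable $v$, it is (\ref{A}) or (\ref{B}). Without cell growth, the example of \cite{Sh17} is therefore unique up to the sign of $\kappa$ and the constant $\gamma$. Cell growth adds exactly one more family.

The classification concerns local symmetries with no explicit dependence on $x$ and $t$. It does not cover nonlinear diffusion or a non-diffusing signal ($\alpha=0$).

\end{document}
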